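\documentclass{amsart}

\title{Modular forms in motivic classes of threefold Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\nvec}{\mathbf{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
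\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\begin{abstract}
The Feit--Fine formula and its relatives show that the standard moduli
spaces of points on the plane have motivic classes which are
polynomials in the Lefschetz class. We prove that in dimension three
polynomiality fails for Hilbert schemes of points on the orbifolds
$\CC^3/(\ZZ/e)$ with scalar action, for every $e\ge2$. It also fails
for Hilbert schemes of $\PP^3$, and for the ideals of $\CC[[x,y,z]]$
with given colength and number of generators. In each case we identify
an off-diagonal Hodge--Deligne coefficient, up to sign, with the
dimension of a space of cusp forms.
\end{abstract}

\maketitle

\section{Introduction}

Write $[V]$ for the class of a complex variety $V$ in the Grothendieck
ring $K_0(Var_\CC)$, and $\LL$ for the class of the affine line. If
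$C(n)$ is the variety of commuting pairs of $n\times n$ matrices, the
Feit--Fine formula \cite{FF} reads
\[
\sum_{n\ge0}\frac{[C(n)]}{[\GL(n)]}\,t^n
=\prod_{k,m\ge1}(1-\LL^{2-m}t^k)^{-1}.
\]
Bryan and Morrison \cite{BM} derived it by applying a power structure
to zero-dimensional sheaves on $\CC^2$, and extended it to matrices in
block form, which describe sheaves on an orbifold surface. The
resulting classes are polynomials in $\LL$. So are the classes of the
Hilbert schemes of $\PP^2$ \cite{ES} and, by the same cell
decomposition, those of the Hilbert schemes of points on cyclic
quotient orbifolds of $\CC^2$.

For three matrices, Donaldson--Thomas theory supplies product formulas
for \emph{virtual} classes \cite{BBS}. Much less is known about the
actual classes. Graffeo, Monavari, Moschetti and Ricolfi \cite{GMMR}
found that the Hilbert schemes of at most eight points on affine space
have polynomial classes, and asked how far this persists. Hilbert
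schemes are known to have bad singularities \cite{Va} and irrational
components \cite{FPS}. Such results do not determine whether a class is
polynomial, since the contributions of different strata can cancel.

In this paper we control the cancellation and prove non-polynomiality
for three families of Hilbert schemes in dimension three. Our invariant
is the Hodge--Deligne polynomial
\[
E(V)=\sum_{i,p,q}(-1)^i\,h^{p,q}(H^i_c(V))\,u^pv^q ,
\]
which sends $\LL$ to $uv$. Let $c_k(V)$ be the coefficient of
$u^{2k+4}v^{k+3}$ in $E(V)$, and let $s_w$ be the dimension of the space
of cusp forms of weight $w$ for $\operatorname{SL}(2,\ZZ)$. Recall that
$s_w>0$ for all even $w\ge16$.

Fix $e\ge2$ and a $\ZZ/e$-graded vector space $V=\bigoplus V_j$ with
dimension vector $\nvec=(n_j)$. Consider commuting triples of
endomorphisms, each taking $V_j$ to $V_{j+1}$, together with a cyclic
vector in $V_0$. The quotient by $\prod\GL(V_j)$ is the Hilbert scheme
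of points
\[
\Hilb^{\nvec}\big(\CC^3/(\ZZ/e)\big)
\]
of the orbifold defined by the scalar action. It parameterizes
$\ZZ/e$-graded ideals of $\CC[x,y,z]$ whose quotient has dimension
vector $\nvec$. Define $\nvec(r,\chi)$ by
\[
\sum_j n_j\xi^j=\sum_{i=0}^{r-1}\binom{i+2}{2}\xi^i
+\sum_{i=r}^{r+e-1}(3i+\chi)\,\xi^i
\qquad\text{in }\ZZ[\xi]/(\xi^e-1).
\]

\begin{theorem}\label{thm: orbifold}
Let $e\ge2$. For every sufficiently large even $k$, and all $r$
sufficiently large in terms of $e$ and $k$,
\[
c_k\Big(\Hilb^{\nvec(r,2k)}\big(\CC^3/(\ZZ/e)\big)\Big)=-s_{k+2}.
\]
\end{theorem}

For $e=3$ these are the Donaldson--Thomas moduli spaces of the
Calabi--Yau orbifold whose crepant resolution is local $\PP^2$.

On $\CC^3$ itself, the number of generators takes the place of the
grading. Let $H(n,\mu)$ be the locus in the punctual Hilbert scheme
consisting of the ideals of $\CC[[x,y,z]]$ with colength $n$ and exactly
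$\mu$ minimal generators. In two variables, the $E$-polynomials of these
loci are explicit polynomials in $uv$ \cite{ORS,HS}.

\begin{theorem}\label{thm: generators}
For every sufficiently large even $k$, and all $r$ sufficiently large in
terms of $k$,
\[
c_k\big(H(n,\mu)\big)=s_{k+2},\qquad
n=\binom{r+2}{3}+3r+2k-1,\quad \mu=\binom{r+2}{2}+3 .
\]
\end{theorem}

Both results come from a theorem about curves. For $e\ge1$ let $X_e$ be
the total space of $\OO_{\PP^2}(-e)$, with zero section $\PP^2$ and with
$\OO(1)$ pulled back from it. Let $(X,T)$ be one of the pairs
\[
(\PP^3,\PP^3),\qquad (X_e,\PP^2),\qquad (X_e,X_e),
\]
and let $H_{d,\chi}(X,T)$ parameterize the proper subschemes $Y\subset X$
with support in $T$ and $\chi(\OO_Y(i))=di+\chi$. For the first pair
this is the usual Hilbert scheme of $\PP^3$.

\begin{theorem}\label{thm: curves}
For each of these pairs and every sufficiently large even $k$,
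\begin{align*}
c_k\big(H_{3,2k-1}(X,T)\big)&=s_{k+2}&&\text{if $T$ is projective,}\\
c_k\big(H_{3,2k}(X,T)\big)&=-s_{k+2}&&\text{if $T=X_e$.}
\end{align*}
\end{theorem}

All of these schemes are defined over $\ZZ$.

\begin{corollary}
For large $k$, none of the schemes in
Theorems~\ref{thm: orbifold}--\ref{thm: curves} has class in
$\ZZ[\LL]$. Its number of points over $\FF_q$ is not a polynomial in
$q$. This remains so if we discard finitely many characteristics and
allow the polynomial to depend on $q$ modulo a fixed integer.
\end{corollary}

Indeed, by Katz's theorem \cite{Ka}, if a scheme over a finitely
generated subring $A\subset\CC$ has $P(q)$ points for every homomorphism
$A\to\FF_q$, then its $E$-polynomial is $P(uv)$. Take
$A=\ZZ[e^{2\pi i/N},1/N]$ with $N$ sufficiently divisible.

The proof rests on one feature of smooth threefolds. Multiply the
punctual Hilbert series by $1-t$. Then the coefficient of $t^m$ is
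divisible by a power of $\LL$ strictly larger than $m/2$, with the sole
exception of a term $\LL t^2$. At a point of a curve, the corresponding
series has no exceptional term. The points added to a curve $C$
therefore contribute $(1+\LL t^2)^{[T]-[C]}$ to leading order. For a
smooth plane cubic this series contains every symmetric power of
$H^1(C)$, and integrating over the cubics produces cusp forms, as it does
for the moduli of pointed elliptic curves \cite{De,Ge}. Most of the work
goes into showing that the other curves cannot cancel them.

\begin{remark}
We do not settle the case $e=1$ of Theorem~\ref{thm: orbifold}. That is,
we do not decide whether $[\Hilb^n(\CC^3)]$ is always polynomial: the
classes of Theorem~\ref{thm: generators} could cancel in the sum over
$\mu$. Nor do we decide the question for the variety of all commuting
triples.
\end{remark}

\section{Power structures in families and divisibility by $\LL$}

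In this section we recall the relative form of the power structure of
\cite{GLM}, and we isolate a class of series which will turn out not to
contribute to $c_k$ for large $k$.

Let $B$ be a complex variety or the spectrum of a field containing $\CC$.
Let $M_B$ be the image of $K_0(Var_B)$ in $K_0(Var_B)[\LL^{-1}]$.
Divisibility by $\LL^k$ always refers to $M_B$. Let $M_B^{\le d}$ be the
$\ZZ[\LL]$-span of the $B$-varieties with fibres of dimension at most
$d$. We denote push-forward by $\int$.

We use two standard facts without further comment. A morphism which is
bijective on geometric points preserves classes. Also, by spreading out
and Noetherian induction, each of the conditions
\[
a=0,\qquad a\in\LL^kM_B,\qquad a\in M_B^{\le d}
\]
can be checked over the residue fields of all scheme-theoretic points of
$B$.

Relative symmetric powers define a homomorphism $a\mapsto\zeta_a(t)$ from
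$M_B$ to $1+tM_B[[t]]$ satisfying $\zeta_{\LL a}(t)=\zeta_a(\LL t)$. Put
$\Exp(\sum a_mt^m)=\prod\zeta_{a_m}(t^m)$ and let $\Log$ be the inverse
map. For a $B$-variety $T$ and $W=1+\sum a_mt^m\in M_T[[t]]$, Bilu's
motivic Euler product is
\begin{equation}\label{eqn: configurations}
\prod_{p\in T}W_p=\sum_\beta t^{|\beta|}\int_{\Conf^\beta(T/B)}a^\beta
\ \in M_B[[t]];
\end{equation}
see \cite[Ch.~3]{Bi} and \cite[\S6]{BH}. Here $\beta$ runs over
partitions, and $\Conf^\beta$ parameterizes sets of distinct points in a
fibre, labelled by the parts of $\beta$. The class $a^\beta$ is the
restriction of the corresponding product of symmetric powers of the
$a_m$. If the $a_m$ are varieties, it records a point of $a_m$ above each
point labelled $m$.

The same formula applies with several variables, compatibly with
monomial substitutions. The product is multiplicative in $W$ and in $T$,
and it is the power $W^{[T]}$ when $W$ is constant. It takes $\zeta_a$ to
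$\zeta_{\int a}$, so
\begin{equation}\label{eqn: Exp Log}
\prod_{p\in T}W_p=\Exp\int\Log W .
\end{equation}
Grouping the labels in \eqref{eqn: configurations} gives the distributive
law
\begin{equation}\label{eqn: distributive}
\prod_{p\in T}\ \sum_{i\ge0}t^iA_{i,p}
=\int_{D}t^{\deg D}\prod_{p\in T}A_{D_p,p}.
\end{equation}
Here the $A_i$ are series with constant term $1$, and $D$ runs over
effective zero-cycles, with multiplicity $D_p$ at $p$.

Fix $\sigma=10/19$. All that matters about this number is that it
exceeds $1/2$.

\begin{defn}
Let $A=\sum a_mt^m\in M_B[[t]]$ and $j\in\ZZ$.
\begin{enumerate}
\item $A$ has \emph{order at least $j$} if $a_m$ is divisible by
$\LL^{\lceil(m+j)/2\rceil}$ whenever this exponent is positive.
\item $A$ is \emph{small} if $a_0=1$ and $a_m$ is divisible by
$\LL^{\lceil\sigma m\rceil}$ for all $m$.
\item $A$ is \emph{tame} if its order is bounded below and, for each $j$,
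there is a $d$ such that $A$ is the sum of a series of order at least
$j$ and a series with all coefficients in $M_B^{\le d}$.
\end{enumerate}
\end{defn}

Small series form a group, which is preserved by Euler products because
of \eqref{eqn: Exp Log}. A small series is $1$ plus terms of order at
least $1$. It is tame, being a polynomial up to terms of any prescribed
order. Tame series form a ring, stable under pull-back and push-forward.
An infinite sum of tame series whose orders tend to infinity is tame.

\begin{lemma}\label{lem: tame}
Let $U\subset T$ be open. Suppose that the class of each fibre of
$U\to B$ is a $\ZZ[\LL]$-linear combination of zero-dimensional varieties
and one smooth conic. If $W\in M_T[[t]]$ and $W-[U]\LL t^2$ is small,
then $\prod_{p\in T}W_p$ is tame.
\end{lemma}

\begin{proof}
Write $W=1+[U]\LL t^2+\sum a_mt^m$, and give the second term its own
label in \eqref{eqn: configurations}. Summing first over the points with
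that label, we get
\[
\prod_{p\in T}W_p=\sum_\beta t^{|\beta|}
\int_{\Sigma\in\Conf^\beta(T/B)}a^\beta\,(1+\LL t^2)^{[U\setminus\Sigma]} .
\]
The term indexed by $\beta$ has order at least $(2\sigma-1)|\beta|$. It
therefore suffices to show that, over each residue field, the
coefficients of
\[
(1+\LL t^2)^{b}=\zeta_b(\LL t^2)/\zeta_b(\LL^2t^4),
\qquad b=[U\setminus\Sigma],
\]
lie in $M^{\le1}$.

Let $Q$ be the conic. Since $[Q]^2=(1+\LL)[Q]$, the $\ZZ[\LL]$-algebra
generated by $Q$ and the zero-dimensional varieties lies in $M^{\le1}$.
Symmetric powers of zero-dimensional varieties belong to this algebra.
So do those of $Q$. For even $n$ we have $\Sym^nQ=\PP^n$. For odd $n$ it
is a Severi--Brauer variety with the Brauer class of $Q$, and its
standard stratification by vector bundles over $Q$ gives the class
$[Q](1+\LL^2+\dots+\LL^{n-1})$. Thus the algebra contains the
coefficients of $\zeta_b$ and of its inverse.
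\end{proof}

A series whose order is bounded below can be evaluated at $t=1$ modulo
any power of $\LL$. Equalities of such values are meant in this sense.
Put $\eta=\prod_{i\ge1}(1-\LL^i)^{-1}$.

\begin{lemma}\label{lem: value}
If $W\in1+tM_T[[t]]$ has order at least $0$ and $W(1)=\eta$, then the
value of $\prod_{p\in T}W_p$ at $t=1$ is $\prod_{i\ge1}\zeta_{[T]}(\LL^i)$.
\end{lemma}

\begin{proof}
We have $\zeta_{\LL^ja}(1)\equiv1+\LL^ja \pmod{\LL^{2j}}$. Hence, modulo
each power of $\LL$, the map $\omega\mapsto\zeta_\omega(1)$ is a
well-defined injective homomorphism on multiples of $\LL$. It sends
$(\Log W)(1)$ to $W(1)$, so $(\Log W)(1)=\LL+\LL^2+\cdots$. Now apply
\eqref{eqn: Exp Log}.
\end{proof}

\section{The main argument}

We first prove a divisibility estimate for punctual Quot schemes. We
combine it with the power structure to obtain Theorem~\ref{thm: curves},
and then pass from curves to points to obtain the other two theorems.

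\subsection{Proof of the local estimate}

Let $K\supset\CC$ be a field and let $R=K[[x,y,z]]$, with maximal ideal
$\mm$. For a nonzero ideal $P$, let $Q_m(P)$ be the variety of ideals
$I\subset P$ with $\dim_KP/I=m$. Put
\[
Z_P(t)=\sum_{m\ge0}[Q_m(P)]\,t^m,\qquad W_P(t)=(1-t)Z_P(t).
\]
Call $P$ a \emph{curve ideal} if it has height two and $P\not\subset\mm^4$.

\begin{proposition}\label{prop: local}
If $P$ is a curve ideal, then $W_P$ is small. The series $W_R-\LL t^2$ is
also small. In both cases $W_P(1)=\eta$.
\end{proposition}

We begin with an arbitrary nonzero ideal $P$. Let $c$ be maximal with
$P\subset\mm^c$, and put $\fl=(x,y)$. After a general linear change of
coordinates, the image of $P$ in $R/\fl$ is $(z^c)$. Choose $f\in P$ with
$f\equiv z^c \pmod\fl$, and define the ideals
\[
P_\infty=P\cap\fl,\qquad P_g=P_\infty\oplus z^gK[[z]]f .
\]
Thus $P_0=P$. Let $X_{n,g}$ be the variety of ideals $I$ with
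$I+P_\infty=P_g$ and $\dim P_g/I=n$. Those with $n+g=m$ stratify
$Q_m(P)$.

The next proof is a motivic form of Burnside's lemma. Compare the
divisibility theorem for numbers of group homomorphisms in \cite{GRV}.

\begin{lemma}\label{lem: Burnside}
The class $[X_{n,g}]$ is divisible by $\LL^n$.
\end{lemma}

\begin{proof}
Put $k=c+g$. A subideal $I\subset P_g$ of colength $n$ lies in $X_{n,g}$
exactly when $R/(I+\fl)=K[z]/z^k$. In this proof, modules and
homomorphisms are over $K[[x,y]]$. Let $F$ be free of rank $k$, and let
$F\to R/P_g$ send its basis to $1,z,\dots,z^{k-1}$. This map is
surjective, with kernel $F_0\subset\fl F$.

For a submodule $F_1\subset F_0$ of colength $n$, write $M=F/F_1$ and
$N=F_0/F_1$. Let $Y$ be the variety of pairs $(F_1,\psi)$, where $\psi$ is
an endomorphism of $M$ lifting multiplication by $z$ on $M/N=R/P_g$.
Since $M/\fl M=K[z]/z^k$, such a $\psi$ makes $M$ an $R$-module, and every
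lift $w\in M$ of $1$ generates it. The annihilator $I$ of $w$ lies in
$X_{n,g}$. Conversely, $(F_1,\psi,w)$ is equivalent to the choice of
$I\in X_{n,g}$ and of an arbitrary lift $F\to R/I$ of $F\to R/P_g$.
Therefore
\[
\LL^{n}[Y]=\LL^{kn}[X_{n,g}].
\]

Let $Y_0$ be the constructible set of those $F_1$ which admit a $\psi$.
The fibres of $Y\to Y_0$ are affine spaces modelled on $\Hom(M,N)$. The
group $1+\Hom(F,F_0)$ acts on $Y_0$ through its unipotent algebraic
quotient $1+\Hom(F,F_0/\fl^nF_0)$. An element $1+\phi$ fixes $F_1$ exactly
when the induced map $F\to N$ factors through $M$. So the orbit of $F_1$
has dimension $kn-\dim\Hom(M,N)$.

By Rosenlicht's theorems \cite{Ro1,Ro2}, $Y_0$ has an invariant
stratification admitting geometric quotients, and a homogeneous space of
a unipotent group over a field of characteristic zero is an affine
space. After refining, each stratum is thus the product of its quotient
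with an affine space of the dimension of the orbits. It follows that
$[Y]$ is divisible by $\LL^{kn}$, which proves the lemma.
\end{proof}

We now sort ideals by their intersection with $\fl$. Fix an ideal
$J\subset P_\infty$ of colength $n$ and put $N=P_\infty/J$. The ideals
$I\in X_{n,g}$ with $I\cap\fl=J$ are the modules $J+K[[z]](z^gf-w)$,
where $w\in N$ solves
\[
(xw,yw)=z^g(xf,yf)\qquad\text{in }N^2 .
\]
There is a solution precisely when $g\ge\gamma$, for a certain
$\gamma=\gamma(J)\le n$. The solutions then form an affine space of
dimension $h(J)=\dim(0:_N\fl)$. Let $A_{n,\gamma}$ be the integral of
$\LL^{h(J)}$ over the $J$ with given $n$ and $\gamma$. Then
$[X_{n,g}]=\sum_{\gamma\le g}A_{n,\gamma}$, and so
\begin{equation}\label{eqn: W}
W_P=\sum_{0\le\gamma\le n}A_{n,\gamma}\,t^{n+\gamma},
\qquad \LL^n\mid A_{n,\gamma}.
\end{equation}
This already gives order at least $0$. We need more when $\gamma$ is
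close to $n$.

\begin{lemma}\label{lem: long block}
Suppose that $P$ is $R$ or a curve ideal. Let $\gamma\ge1$ and put
$\delta=n-\gamma$.
\begin{enumerate}
\item $A_{n,\gamma}$ is divisible by $\LL^{\max(0,\,2n-6\delta-4)}$.
\item $A_{n,n}$ is divisible by $\LL^{2n-1}$.
\item $A_{1,1}=\LL+\LL^2$ if $P=R$, and $\LL^2\mid A_{1,1}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o_x$ and $o_y$ be the lengths of the $K[z]$-submodules of $N$
generated by $xf$ and by $yf$. The larger is at least $\gamma$. We treat
the locus $o_x\ge o_y$. The argument also respects the strict inequality,
so exchanging $x$ and $y$ handles the complement.

The submodule $K[z]xf$ has colength at most $\delta$ in $N$. It
therefore contains $z^\delta N$, which is thus cyclic over $K[z]$. So any
$l\in\fl$ acts on $z^\delta N$ as a polynomial $b(z)$. With
$w=z^\delta lf$ we have $z^\delta b(z)(xf,yf)=(xw,yw)$. Hence $z^\gamma$
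divides $z^\delta b$. As $z^nN=0$, we obtain
\begin{equation}\label{eqn: killed}
\fl z^{2\delta}N=0,\qquad h(J)\ge\gamma-2\delta=n-3\delta .
\end{equation}

Write $z^{2\delta}yf=\rho(z)\,xf$ in $N$. This defines $\rho=\rho(J)$
modulo $z^\gamma$. For $a\in zK[z]$, let $\theta_a$ be the automorphism
of $R$ which fixes $x$ and $z$ and sends $y$ to $y+a(z)fx$. It is the
identity modulo $fx$. It therefore preserves $P$ and $\fl$, multiplies
$f$ by a unit, and preserves the invariants $n$, $\gamma$ and $h$. It also
preserves $o_x$ and, since $z\mid a$, each of the conditions $o_x\ge o_y$
and $o_x>o_y$. By \eqref{eqn: killed} and $f\equiv z^c\pmod\fl$,
\[
\rho(\theta_a^{-1}J)=\rho(J)+z^{2\delta+c}a .
\]
Fix the value of $h$. Each $J$ is then uniquely of the form
$\theta_a^{-1}J_0$, where $a$ has no terms of degree at least
$\gamma-2\delta-c$, and $\rho(J_0)$ has no terms of degree greater than
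$2\delta+c$. Since $c\le3$, this splits off an affine space of dimension
at least $n-3\delta-4$. Together with \eqref{eqn: killed}, this proves
(1).

Let $\delta=0$. Then $\fl N=0$ and $h=n$. The ideals $J$ are the kernels
of the maps $\varphi:P_\infty/\fl P_\infty\to K[z]/z^n$ for which
$\varphi(xf)$ or $\varphi(yf)$ is a unit. Normalize $\varphi$ so that
either $\varphi(xf)=1$, or $\varphi(yf)=1$ and $z\mid\varphi(xf)$. The
source has rank two over $K[[z]]$, so each of the two loci is empty or an
affine space of dimension at least $n-1$. This proves (2).

For $n=\gamma=1$, the locus of $J$ is the projective space of hyperplanes
in $P_\infty/\mm P_\infty$, minus the linear subspace of those containing
$xf$ and $yf$. If $P=R$, this is $\PP^1$. If $P$ is a curve ideal, then
$P_\infty$ has height two and $f\fl$ has height one. So the removed
subspace is nonempty, and the class of its complement is divisible by
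$\LL$. This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: local}]
The term $A_{n,\gamma}$ occurs in degree $2n-\delta$. If $\delta\ge1$, it
is divisible by $\LL$ to the power
\[
\max(n,\,2n-10\delta)\ \ge\ \tfrac{18}{19}\,n+\tfrac1{19}(2n-10\delta)
=\sigma(2n-\delta).
\]
Parts (2) and (3) of Lemma~\ref{lem: long block} handle $\delta=0$. This
proves the smallness statements. In particular $[Q_m(P)]$ converges
$\LL$-adically to $W_P(1)$.

It remains to find the limit. Let $\mu(I)$ be the minimal number of
generators of $I$. For any nonzero ideal $P'$, M\"obius inversion in the
lattice of submodules gives the standard identity
\begin{equation}\label{eqn: Mobius}
\int_{I\subset P'}t^{\dim P'/I}\prod_{i=0}^{\mu(I)-1}(1-\LL^it)=1 .
\end{equation}
To see this, sum $(-1)^j\LL^{\binom j2}t^{\dim P'/I'}$ over pairs
$\mm I\subset I'\subset I$ with $\dim I/I'=j$, in both orders, using the
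$q$-binomial theorem.

Fix $m$ and suppose that $\mu(P')\ge2m$. Every $I$ of colength at most $m$
in $P'$ has $\mu(I)\ge m$. So \eqref{eqn: Mobius} gives
$Z_{P'}\equiv\prod_{i\ge0}(1-\LL^it)^{-1}$ modulo $(\LL^m,t^{m+1})$.
Euler's expansion of this product yields
$[Q_m(P')]\equiv\eta\pmod{\LL^m}$.

On the other hand, $Q_i(P)=X_{i,0}\sqcup Q_{i-1}(P_1)$, so
Lemma~\ref{lem: Burnside} gives
\[
[Q_i(P)]\equiv[Q_{i-1}(P_1)]\pmod{\LL^i}.
\]
This holds for every nonzero ideal, and $P_1\supset P\cap\mm^{c+1}$. We
repeat it, choosing new general coordinates at each step, until we reach
$P'=P\cap\mm^k$. The number $j$ of steps and the number $\mu(P')$ both
tend to infinity with $k$. For large $k$ we get
$[Q_{m+j}(P)]\equiv[Q_m(P')]\equiv\eta\pmod{\LL^m}$. Hence $W_P(1)=\eta$.
\end{proof}

For a curve ideal, the proposition says that $[Q_m(P)]\equiv\eta$ modulo
$\LL^{\lceil\sigma(m+1)\rceil}$. Consequently
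\begin{equation}\label{eqn: difference}
Z_P-tZ_{P'}\ \text{ is small for any two curve ideals $P$ and $P'$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm: curves}}

Put $\epsilon=1$ if $T$ is projective and $\epsilon=0$ otherwise. Then
$[T]\in\epsilon+\LL\ZZ[\LL]$, and $\kappa(t)=(1-t)^\epsilon\zeta_{[T]}(t)$
is small. A subscheme $Y$ is determined by its maximal Cohen--Macaulay
subcurve $C$ and the finite length quotient $I_C/I_Y$ of $I_C$.
Decomposing this quotient by support, we get
\begin{equation}\label{eqn: G}
G(t):=(1-t)^\epsilon\sum_\chi[H_{3,\chi}(X,T)]\,t^\chi
=\kappa(t)\int_Ct^{\chi(\OO_C)}\prod_{p\in T}W_{C,p}.
\end{equation}
Here $W_{C,p}$ is the series $W_P$ of the completed ideal of $C$ at $p$.
This ideal is $R$ if $p\notin C$. Otherwise it is a curve ideal, because
$C$ has multiplicity at most three.

Either $C$ is a smooth plane cubic, or all its components are rational.
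Write $G=G_{\mathrm{ell}}+G_{\mathrm{rat}}$ accordingly.

\begin{lemma}\label{lem: rational}
The series $G_{\mathrm{rat}}$ is tame. Moreover, there is a $d$ such that
$G(1)$ lies in $M_\CC^{\le d}$ modulo every power of $\LL$.
\end{lemma}

\begin{proof}
Let $C$ have geometrically rational components. Over its field of
definition, the normalization of $C_{\mathrm{red}}$ consists of
projective lines over finite extensions and at most one conic. So by
Proposition~\ref{prop: local} and Lemma~\ref{lem: tame}, any finite type
family of such curves has a tame contribution. By Lemma~\ref{lem: value},
any finite type family $B$ of curves, rational or not, contributes
\begin{equation}\label{eqn: value}
[B]\,\kappa(1)\prod_{i\ge1}\zeta_{[T]}(\LL^i)
\end{equation}
to $G(1)$. This covers the reduced curves, and the curves defined by
$I_\ell^2$ for a line $\ell$.

The remaining curves have unbounded Euler characteristic. We use the
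description of multiple structures in \cite{BF,No}. Lines, and ordered
pairs of meeting or of skew lines, can be put in standard position
Zariski locally, and their parameter spaces have classes in $\ZZ[\LL]$.
So we may fix the support. The conormal bundle of a line $\ell$ is
$\OO(-1)\oplus\OO(e)$, where we put $e=-1$ for $\PP^3$. A double structure
$C_2$ on $\ell$ is a quotient $\OO(a)$ of this bundle, and
$\chi(\OO_{C_2})=a+2$. We must have $a=-1$ or $a\ge e$. Let $B_a$ be the
variety of these quotients. It consists of pairs of binary forms of
degrees $a+1$ and $a-e$ with no common zero, up to scale.

\emph{A double line and a line.} Let $C=C_2\cup\ell'$. At a point of
$\ell\setminus\ell'$, its germ is $(y,x^2)$ in suitable coordinates over
the residue field. If the lines meet, write $\ell=(x,y)$ and
$\ell'=(y,z)$ at the common point, and
$I_{C_2}=(b_1(z)x+b_2(z)y)+I_\ell^2$. Use $b_1x+b_2y$ as a new coordinate.
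The germ of $C$ becomes $(x,y^2)\cap(y,z)$ if $b_1(0)\ne0$, and
$(y,x^2z)$ if $b_1(0)=0$. Thus $B_a$ splits into at most two strata.
On each, $\prod_pW_{C,p}$ is a constant tame series independent of $a$,
and $\chi(\OO_C)-a$ is constant.

The strata are distinguished by whether one of the two binary forms
vanishes at the common point. Coprime pairs of monic polynomials of
degrees $i$ and $j$ have class $\LL^{i+j}-\LL^{i+j-1}$ if $ij>0$, and
$\LL^{i+j}$ otherwise. After dehomogenizing at the common point, one of
our forms keeps its full degree. So the strata have classes in
$\ZZ[\LL]$ which are divisible by $\LL^{a-O(1)}$. The orders of their
contributions tend to infinity with $a$, and the sum is tame. By
\eqref{eqn: value}, its value at $1$ is a power series in $\LL$.

\emph{Triple lines.} A triple structure $C$ other than $I_\ell^2$
contains a unique double structure $C_2\in B_a$. There is an exact
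sequence
\[
0\to\OO(2a)\to I_{C_2}/I_\ell I_{C_2}\to\OO(e-1-a)\to0 ,
\]
and $C$ corresponds to a line subbundle of the middle term different from
$\OO(2a)$. The sequence splits. If $a\ge e$ the extension group vanishes,
and if $a=-1$ the planar triple line provides a splitting. Choose
splittings over a stratification of $B_a$.

The curves $C$ then correspond to rational sections of $\OO(3a+1-e)$. If
the section has polar divisor $D$, then $\chi(\OO_C)=3a+3+\deg D$. At a
point of $\ell$ where $D$ has multiplicity $i\ge0$, the germ of $C$ is
isomorphic over the residue field to
\[
P^{(i)}=(z^iy-x^2,\ xy,\ y^2,\ x^3).
\]
Put $Z_i=Z_{P^{(i)}}$ and $\Delta_i=Z_i-tZ_{i+1}$. Each $\Delta_i$ is small
by \eqref{eqn: difference}. Since $Z_i=\sum_{j\ge0}t^j\Delta_{i+j}$,
equation \eqref{eqn: distributive} gives
\[
t^{\deg D}\prod_{p\in\ell}Z_{D_p}
=\int_{D'\ge D}t^{\deg D'}\prod_{p\in\ell}\Delta_{D'_p}.
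\]
For fixed $D'$ of degree $j$, the sections with polar divisor at most
$D'$ form a vector space of dimension $\max(0,3a+2-e+j)$. So the triple
structures on $\ell$ contribute
\[
\kappa(t)\,W_R^{[T\setminus\ell]}\,(1-t)(1-\LL t)\,\Theta(t)
\]
to \eqref{eqn: G}, where
\[
\Theta(t)=\sum_{a,j}[B_a]\,\LL^{\max(0,\,3a+2-e+j)}\,t^{3a+3+j}
\int_{D'\in\Sym^j\ell}\ \prod_{p\in\ell}\Delta_{D'_p}.
\]
The integrand is small, so the $(a,j)$ term is tame and has order at
least $3a+j-O(1)$. Hence $\Theta$ is tame. So is $W_R^{[T\setminus\ell]}$,
by Lemma~\ref{lem: tame}. The contribution is therefore tame, and it
vanishes at $t=1$.
\end{proof}

\begin{lemma}\label{lem: elliptic}
The coefficient of $t^m$ in $E(G_{\mathrm{ell}})$ is divisible by
$(uv)^{3+\lceil m/2\rceil}$. For even $k>0$, the coefficient of
$u^{2k+4}v^{k+3}t^{2k}$ is $-s_{k+2}$.
\end{lemma}

\begin{proof}
Let $B$ be the variety of smooth cubics in $\PP^2$, with universal curve
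$C$. Since $\chi(\OO_C)=0$,
\begin{equation}\label{eqn: elliptic}
G_{\mathrm{ell}}=\kappa(t)\int_B
\Exp\big(([T]-[C])\Log W_R+[C]\Log W_{\fl}\big).
\end{equation}
For $X=\PP^3$ there is an extra factor $[\PP^3]$ for the choice of a
plane. It is $1$ modulo $\LL$ and affects neither assertion.

Let $\VV$ be the variation of Hodge structure $H^1(C)$, and let
$\VV_i=\Sym^i\VV$. By the K\"unneth formula, the compactly supported
cohomology of a relative symmetric power is the graded symmetric power
of the cohomology. As in \cite{Ge}, we may therefore compute the
integrand of \eqref{eqn: elliptic} in the $\lambda$-ring
\[
\ZZ[u,v][\VV]=\bigoplus_{i\ge0}\ZZ[u,v]\,\VV_i ,
\]
where $[C]=1-\VV+uv$ and $\Lambda^2\VV=uv$. To integrate, we replace
$\VV_i$ by the Hodge--Deligne polynomial $E(B,\VV_i)$ of
$H^*_c(B,\VV_i)$.

The group $\PGL(3)$ is connected, and the stack $B/\PGL(3)$ is a finite
gerbe over $\mathcal M_{1,1}$. Hence
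\[
E(B,\VV_i)=(uv)^3(1-u^2v^2)(1-u^3v^3)\,E(\mathcal M_{1,1},\VV_i).
\]
By the Eichler--Shimura theorem \cite{De,Ge}, the last factor is $uv$ for
$i=0$, is zero for odd $i$, and for even $i>0$ is
\[
-1-s_{i+2}\,(u^{i+1}+v^{i+1}).
\]
The integrand has order at least $0$, so the first assertion follows.

For the second, put $\tau=\LL t^2$. Terms of order at least $1$ contribute
multiples of $(uv)^{k+4}$ to the coefficient of $t^{2k}$, so we discard
them. By Proposition~\ref{prop: local}, we may then replace $\kappa$ and
$W_\fl$ by $1$, and $\Log W_R$ by $\tau-\tau^2$. Modulo $uv$, with $\tau$
regarded as a variable, the integrand becomes
\[
\Exp\big((\epsilon-1+\VV)(\tau-\tau^2)\big)
\equiv(1+\tau)^{\epsilon-1}\,\frac{1-\VV\tau^2}{1-\VV\tau}.
\]
Moreover $\VV^i\equiv\VV_i \pmod{uv}$. So the coefficient of $\tau^k$ is
$\VV_k$ plus an integer combination of the $\VV_i$ with $i<k$. Only
$\VV_k$ produces the monomial $(uv)^{k+3}u^{k+1}$, and it does so with
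coefficient $-s_{k+2}$.
\end{proof}

We can now finish the proof. Write $G=\sum G_mt^m$. A class in
$M_\CC^{\le d}$ has only monomials $u^pv^q$ with $|p-q|\le d$ in its
$E$-polynomial, so $c_k$ vanishes on it for $k\ge d$. In a series of
order at least $7$, the coefficients in degrees $m\ge2k$ are divisible by
$\LL^{k+4}$, so $c_k$ vanishes on these too. As $G_{\mathrm{rat}}$ is tame,
for all large $k$ it contributes nothing to $c_k(G_m)$ with $m\ge2k$.
Lemma~\ref{lem: elliptic} then gives, for all large even $k$,
\[
c_k(G_{2k})=-s_{k+2},\qquad c_k(G_m)=0\quad(m>2k).
\]
If $\epsilon=0$, then $[H_{3,2k}]=G_{2k}$ and we are done. If
$\epsilon=1$, then
\[
[H_{3,2k-1}]=G(1)-\sum_{m\ge2k}G_m ,
\]
and $c_k(G(1))=0$ for large $k$ by Lemma~\ref{lem: rational}. This proves
Theorem~\ref{thm: curves}.

\subsection{Proof of Theorem~\ref{thm: generators}}

Now let $K=\CC$. The threefold $X_1$ is the blow-up of $\CC^3$ at the
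origin, and $H^0(X_1,\OO(r))$ is the $r$th power of the maximal ideal. We
show that certain ideals with the largest possible number of generators
correspond to curves on $X_1$. The bound we need is a form of Berman's
\cite{Be}, and the argument is modelled on Gotzmann persistence
\cite{Go}.

Let $I\subset R$ have finite colength $n$. Let $J$ be the generic initial
ideal of the ideal of lowest degree forms of $I$, with $x>y>z$. It is a
strongly stable monomial ideal, and a flat limit of $\GL(3)$-translates
of $I$. Let $o$ be maximal with $I\subset\mm^o$. The monomials
$x^iy^j\notin J$ are those with $j<\lambda_i$, where
\[
\lambda_0>\lambda_1>\dots>\lambda_{o-1}>0,\qquad\lambda_i=0\ \ (i\ge o).
\]
For each of them, let $f_{ij}$ be minimal with $x^iy^jz^{f_{ij}}\in J$.
The minimal generators of $J$ are
\begin{equation}\label{eqn: generators}
x^o,\qquad x^iy^{\lambda_i}\ \ (i<o),\qquad
x^iy^jz^{f_{ij}}\ \ (j<\lambda_i).
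\end{equation}
Write $\beta_i(I)=\dim\Tor_i(I,\CC)$. The Eliahou--Kervaire resolution
\cite{EK} and semicontinuity give
\[
\mu(I)\le\mu(J)=|\lambda|+o+1,\qquad\beta_2(I)\le\beta_2(J)=|\lambda| .
\]

\begin{lemma}\label{lem: bound}
Fix $d\ge1$ and $\chi_0$, and let $r$ be sufficiently large. If
$n\le\binom{r+2}3+dr+\chi_0$, then $o\le r$ and
$|\lambda|\le\binom{r+1}2+d$. Consequently $\mu(I)\le\binom{r+2}2+d$, and
equality forces $o=r$.
\end{lemma}

\begin{proof}
We have $n<\binom{r+3}3$, so $o\le r$. Strong stability gives
$f_{ij}\ge\lambda_i-j$, whence $n\ge\sum_i\binom{\lambda_i+1}2$.

Suppose that $|\lambda|$ exceeds the stated bound. Removing boxes from
its last parts, we obtain a strict partition of $\binom{r+1}2+d+1$. Every
such partition dominates the one obtained by adding $1$ to the first
$d+1$ parts of $(r,r-1,\dots,1)$. By convexity,
$n\ge\binom{r+2}3+\sum_{i=0}^d(r+1-i)$. This is impossible for large $r$.
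\end{proof}

\begin{proposition}\label{prop: edge}
Fix $d\ge1$ and $\chi_0$. For all sufficiently large $r$ and all
$\chi\le\chi_0$, the map $Y\mapsto H^0(X_1,I_Y(r))$ is a bijective
morphism
\[
H_{d,\chi}(X_1,\PP^2)\longrightarrow
H\Big(\tbinom{r+2}3+dr+\chi,\ \tbinom{r+2}2+d\Big)
\]
of reduced schemes.
\end{proposition}

\begin{proof}
The subschemes $Y$ with $\chi\le\chi_0$ form a bounded family. So for
large $r$, uniformly in $Y$, the sheaves $I_Y(r)$ and $\OO_Y(r)$ have no
higher cohomology, $I_Y(r)$ is globally generated, and
$\mm H^0(I_Y(r))=H^0(I_Y(r+1))$. The colength and the number of
generators are therefore as stated, and the map is an injective morphism.

Conversely, let $I$ lie in the target. Then $\mm I$ has colength
$\binom{r+3}3+d(r+1)+\chi$. Consider the Tor sequence of
$0\to\mm I\to I\to\CC^{\mu(I)}\to0$. Since
$\beta_1(I)=\mu(I)+\beta_2(I)-1$, it gives
\[
\mu(\mm I)\ \ge\ 3\mu(I)-\beta_1(I)\ =\ 2\mu(I)-\beta_2(I)+1\
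\ge\ \binom{r+3}2+d ,
\]
where the last step uses Lemma~\ref{lem: bound}. The same lemma, with
$r+1$ in place of $r$, shows that equality holds. By induction, $\mm^iI$
has colength $\binom{r+i+2}3+d(r+i)+\chi$ for all $i\ge0$.

As $I\subset\mm^r$, the sections in $I$ generate $I_Y(r)$ for a subscheme
$Y$ supported on the exceptional divisor. For large $i$ we have
$H^0(\OO_Y(r+i))=\mm^{r+i}/\mm^iI$. Thus $Y\in H_{d,\chi}(X_1,\PP^2)$.
Finally, $I\subset H^0(I_Y(r))$, and the two ideals have the same
colength.
\end{proof}

Theorem~\ref{thm: generators} follows by taking $d=3$ and $\chi=2k-1$,
and applying Theorem~\ref{thm: curves} to $(X_1,\PP^2)$.

\subsection{Proof of Theorem~\ref{thm: orbifold}}

The point is that the dimension vector $\nvec(r,\chi)$ forces the number
of generators to be maximal. Fix $k$, let $\chi\le2k$, and let $r$ be
large. Congruences below are modulo $e$.

Let $I$ be a $\ZZ/e$-graded ideal supported at the origin, with dimension
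vector $\nvec(r,\chi)$. Its colength is
\[
\binom{r+2}3+3er+e\chi+3\binom e2 ,
\]
so Lemma~\ref{lem: bound} applies with $d=3e$. The ideal $J$ has the same
dimension vector as $I$, because scalars are central in $\GL(3)$. Put
$\nu_i=\lambda_i-(r-i)$ for $0\le i<r$. Then $\sum\nu_i\le3e$.

The monomials outside $J$ fall into strings $x^iy^jz^l$ with
$0\le l<f_{ij}$. The contribution of one string to $n_{r-1}-n_r$ is
\[
\mathbf 1[\,i+j+f_{ij}\equiv r\,]-\mathbf 1[\,i+j\equiv r\,].
\]
Hence $n_{r-1}-n_r$ is at most the number of monomials $x^iy^j\notin J$
with $i+j\not\equiv r$. Equality holds exactly when all the generators
$x^iy^jz^{f_{ij}}$ have degree congruent to $r$. In particular it holds
for $\mm^r$.

Now pass from $\mm^r$ to $J$. By the definition of $\nvec(r,\chi)$, the
difference $n_{r-1}-n_r$ increases by $3(e-1)$. For fixed $i$, the number
of monomials just described increases by $\nu_i-\lceil\nu_i/e\rceil$.
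Therefore
\[
3(e-1)\le\sum_i\big(\nu_i-\lceil\nu_i/e\rceil\big)
\le\Big(1-\frac1e\Big)\sum_i\nu_i\le3(e-1).
\]
We have equality throughout. Thus $\sum\nu_i=3e$, and $e$ divides every
$\nu_i$. In particular $\nu_{r-1}\ne-1$, so $o=r$. All the generators
\eqref{eqn: generators} have degree congruent to $r$, and there are
$\binom{r+2}2+3e$ of them.

By \cite{EK}, $\Tor_i(J,\CC)$ lies in degrees congruent to $r+i$. As
characters of $\ZZ/e$, we have $\Tor_i(I,\CC)\le\Tor_i(J,\CC)$. The two
alternating sums agree, since they depend only on the dimension vector.
Consecutive Tor groups of $J$ have no character in common, so all these
inequalities are equalities. Hence $\mu(I)=\binom{r+2}2+3e$, and $I$ is
generated by elements of degree $r$ modulo $e$.

By Proposition~\ref{prop: edge}, $I=H^0(I_{Y'}(r))$ for a unique
$Y'\subset X_1$ of degree $3e$. The statement about generators means
that $I_{Y'}$ is locally generated by $\ZZ/e$-invariant functions. So
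$Y'$ is the preimage of a unique subscheme $Y\subset X_e$ under the
finite flat quotient map $\pi:X_1\to X_e$. Since
$\pi_*\OO=\bigoplus_{j=0}^{e-1}\OO(j)$, we have
\[
\mm^r/I=H^0(\OO_{Y'}(r))=\bigoplus_{j=0}^{e-1}H^0(\OO_Y(r+j)),
\]
with the $j$th summand in degree $r+j$ modulo $e$. It follows that
$Y\in H_{3,\chi}(X_e,\PP^2)$. Conversely, the same formula shows that
each such $Y$ gives an ideal with dimension vector $\nvec(r,\chi)$. So
for every $\chi\le2k$, the ideals supported at the origin have class
$[H_{3,\chi}(X_e,\PP^2)]$.

Finally, the action is free away from the origin, with quotient
$X_e\setminus\PP^2$. A subscheme of length $j$ in this quotient adds $j$
to every entry of the dimension vector. Hence
\begin{align*}
\big[\Hilb^{\nvec(r,2k)}(\CC^3/(\ZZ/e))\big]
&=\sum_{j\ge0}[H_{3,2k-j}(X_e,\PP^2)]\,[\Hilb^j(X_e\setminus\PP^2)]\\
&=[H_{3,2k}(X_e,X_e)],
\end{align*}
and Theorem~\ref{thm: orbifold} follows from Theorem~\ref{thm: curves}.

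\end{document}
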